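\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wdim}{wdim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
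\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Cech}{\check{C}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{Serre's Dimension Inequality for Coherent Regular Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D22. Secondary: 13A35, 13D05, 13F30}
\keywords{Coherent regular ring, Weak dimension, Grade, Frobenius, Valuation ring}

\begin{document}

\begin{abstract}
We prove Serre's bound on the codimension of an intersection, with weak dimension in place of height, for all coherent regular rings of prime characteristic and for regular algebras over valuation rings of any characteristic. The method also gives the Peskine--Szpiro conjectures, over a Noetherian local ring containing a field, for ideals of finite projective dimension whose canonical module has finite projective dimension.
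\end{abstract}

\maketitle

\section{Introduction}

Let $\fp$ and $\fq$ be prime ideals of a regular Noetherian ring $A$, and let $\fr$ be a minimal prime of $\fp+\fq$. Serre \cite[V, Thm.~3]{Serre} proved that
\begin{equation}\label{serre}
\hgt\fr\leq\hgt\fp+\hgt\fq .
\end{equation}
His argument completes at $\fr$, applies the Cohen Structure Theorem, and reduces to the diagonal.

Regularity also makes sense without the Noetherian hypothesis. Following Bertin \cite{Bertin}, we call a ring \emph{coherent regular} if each of its finitely generated ideals is finitely presented and has finite projective dimension. Valuation rings, smooth algebras over them, and perfections of regular Noetherian rings are examples. The general theory is developed in \cite[Ch.~6]{Glaz}, and the theory over a valuation ring in \cite{Knaf,Lyu}.

As written, \eqref{serre} is false for such rings. Osserman and Payne \cite[\S4.3]{OP} prove it for smooth schemes over a valuation ring of rank one and show that it fails in higher rank. Asgharzadeh \cite{Asgharzadeh} shows that the intersection theorem of Peskine and Szpiro, another statement about Krull dimension, can fail as well. In a regular Noetherian ring, however, $\hgt\fp$ is also the weak global dimension $\wdim A_\fp$, and this invariant is insensitive to the rank of a valuation. Serre's theorem therefore has a second reading:

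\begin{ques}\label{question}
Let $A$ be a coherent regular ring, let $\fp$ and $\fq$ be primes, and let $\fr$ be a minimal prime of $\fp+\fq$. Is
\[ \wdim A_\fr\leq\wdim A_\fp+\wdim A_\fq\,? \]
\end{ques}

Serre's proof does not apply. Completion need not be flat or injective, and the maximal ideal may equal its own square. Apart from \cite{OP}, the closest work known to us is that of Lyu \cite{Lyu}, who proves the direct summand theorem for regular algebras over valuation rings, and that of Schoutens \cite{Schoutens}, who proves intersection theorems for local rings of finite embedding dimension.

\subsection*{The Main Theorem}
We answer Question \ref{question} in prime characteristic, with no further hypothesis on the ring.

\begin{thmA}
Let $A$ be a coherent regular ring of prime characteristic. If $\fp$ and $\fq$ are primes and $\fr$ is a minimal prime of $\fp+\fq$, then
\[ \wdim A_\fr\leq\wdim A_\fp+\wdim A_\fq . \]
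\end{thmA}

Coherence cannot be omitted (Example \ref{cone}). What we actually prove is that $\grade(I+J)\leq\grade I+\grade J$ for any two proper ideals of a local ring of $A$, where grade is taken in the sense of Hochster and Northcott.

Suppose that $(A,\fm,k)$ is local and that $I$ is finitely generated of grade $c$. We look for a bounded complex $N$ of flat modules which is supported on $V(I)$, vanishes in degrees below $-c$, and has a class in $H^0(N)$ that survives in $H^0(N\otimes k)$. We call such a complex a \emph{witness}. A witness bounds the grade of $I$ from above, and the tensor product of witnesses for $I$ and $J$ is a witness for $I+J$. There is an evident candidate: resolve $\Ext^c_A(A/I,A)$, dualize, and take the class $z$ given by biduality. The difficulty is to show that $z$ survives modulo $\fm$.

We show that $N$ carries a Frobenius action fixing the class of $z$. Over a Noetherian ring one would now iterate Frobenius and finish with Krull's intersection theorem, but that theorem is false in our setting. We instead solve an Artin--Schreier equation over the strict henselization. This replaces $z$ by a cycle that is fixed exactly, and Nakayama's lemma then applies to its coordinates. Section \ref{generalities} collects what we need about grade, and Theorem A is proved in Sections \ref{canonical} and \ref{proofA}.

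Over a valuation ring, witnesses can be obtained from big Cohen--Macaulay modules on Noetherian approximations. In Section \ref{valuation} we deduce the following, with no restriction on the rank or the characteristic.

\begin{thmB}
Let $A$ be essentially of finite presentation over a valuation ring. If $\fp$ and $\fq$ are primes, $\fr$ is a minimal prime of $\fp+\fq$, and $A_\fr$ is coherent regular, then $\wdim A_\fr\leq\wdim A_\fp+\wdim A_\fq$.
\end{thmB}

These theorems do not settle Question \ref{question} in every case. We leave it open for rings of characteristic zero, including those of mixed characteristic, that are not covered by Theorem B or by Serre's theorem.

\subsection*{Singular Noetherian Rings}
The method has two consequences for Noetherian rings that need not be regular. The first concerns the $F$-coherent rings of Shimomoto \cite{Shimomoto}.

\begin{corC}
Let $R$ be a Noetherian ring of prime characteristic whose perfection is coherent. Then Serre's inequality \eqref{serre} holds in $R$.
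\end{corC}

For the second, recall that Peskine and Szpiro \cite{PS} proposed three extensions of \eqref{serre} to a module of finite projective dimension over a Noetherian local ring: the dimension inequality, the strong intersection conjecture, and the grade conjecture. Ma \cite{Ma} has disproved all three, and KC \cite{KC} has shown that the dimension inequality fails even when both modules have finite projective dimension. The conjectures do hold for perfect modules, for graded modules, and for modules that lift to a regular local ring; see \cite[\S1]{Ma} and \cite{CN} for these and the other known cases. We add a case in which the module need not be perfect and no grading or lifting is assumed.

\begin{thmD}
Let $R$ be a Noetherian local ring containing a field, and let $I$ be a proper ideal of grade $c$. Suppose that $R/I$ and $\Ext^c_R(R/I,R)$ have finite projective dimension. If $L\neq0$ is a finitely generated module with $\ell(L/IL)<\infty$, then
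\[ \dim L\leq c\qquad\text{and}\qquad\dim R/I+\dim L\leq\dim R . \]
Moreover, $c=\dim R-\dim R/I$.
\end{thmD}

The hypothesis on $\Ext^c_R(R/I,R)$ is automatic when $R$ is Gorenstein and $R/I$ is factorial, and when $I$ has a link of finite projective dimension (Corollary \ref{cases}). Both applications are proved in Section \ref{noetherian}.

\section{Generalities for Grade}\label{generalities}

Rings are commutative, and local rings need not be Noetherian. Complexes are indexed cohomologically, with $G_i=G^{-i}$. A \emph{finite free complex} is a bounded complex of finitely generated free modules, and $G^*=\Hom(G,A)$ is its dual. A complex $0\to G_s\to\cdots\to G_0$ is \emph{acyclic} if it is exact except possibly at $G_0$. Over a coherent regular local ring every finitely presented module has a finite free resolution \cite[Ch.~6]{Glaz}. Localizations of coherent regular rings are again coherent regular.

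For $I=(x_1,\ldots,x_n)$, let $\Cech=\bigotimes_i(A\to A_{x_i})$ be the \v{C}ech complex, placed in degrees $0,\ldots,n$. For an $A$-module $B$, put
\[ \grade(I,B)=\inf\{i: H^i(\Cech\otimes B)\neq0\},\qquad\grade I=\grade(I,A). \]
For an arbitrary ideal, take the supremum over its finitely generated subideals. This is the polynomial grade of Hochster and Northcott; see \cite[\S2]{HM} and \cite[\S9.1]{BH}. It depends only on $\sqrt I$, increases with $I$, and does not decrease under localization. It is at least the length of any $B$-regular sequence in $I$, and $\grade I$ is the usual grade when $A$ is Noetherian.

\begin{thm}[Buchsbaum--Eisenbud, Northcott {\cite[9.1.6]{BH}}]\label{BE}
Let $G\colon0\to G_s\to\cdots\to G_0$ be a finite free complex over any ring, with differentials $d_j\colon G_j\to G_{j-1}$. Put $r_j=\sum_{i\geq j}(-1)^{i-j}\rank G_i$, and let $\fa_j(G)$ be the ideal of $r_j\times r_j$ minors of $d_j$. For a nonzero module $B$, the complex $G\otimes B$ is acyclic if and only if $\grade(\fa_j(G),B)\geq j$ for all $j\geq1$.
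\end{thm}

In characteristic $p$ we write $\Phi$ for base change along the Frobenius map. The next fact is due to Peskine and Szpiro \cite{PS} in the Noetherian case.

\begin{cor}\label{frob_exact}
Let $G$ be a finite free complex over a ring of prime characteristic. If $H^i(G)=0$ for all $i\leq c$, then $H^i(\Phi G)=0$ for all $i\leq c$.
\end{cor}
\begin{proof}
The hypothesis says that the truncated complex $\cdots\to G^c\to G^{c+1}$ is acyclic. Applying $\Phi$ does not change the radical of an ideal of minors, so Theorem \ref{BE} applies.
\end{proof}

We say that a complex $N$ is \emph{supported on $V(I)$} if $N\otimes A_x$ is exact for every $x\in I$.

\begin{lem}\label{amplitude}
Let $I$ be finitely generated. Let $N$ be a bounded complex of flat modules, supported on $V(I)$, with $N^i=0$ for $i<-c$. Then for every module $B$,
\[ H^i(N\otimes B)=0\qquad\text{for }i<\grade(I,B)-c . \]
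\end{lem}
\begin{proof}
A bounded exact complex of flat modules remains exact after tensoring with any module. Hence $N\otimes\Cech^j\otimes B$ is exact for $j\geq1$, and the projection $N\otimes\Cech\otimes B\to N\otimes B$ is a quasi-isomorphism. The source has a finite filtration whose quotients are the complexes $N^j[-j]\otimes\Cech\otimes B$ with $j\geq-c$. Since $N^j$ is flat, such a quotient has no cohomology in degrees below $j+\grade(I,B)$.
\end{proof}

\begin{lem}\label{ext_grade}
Let $I$ be a proper ideal of a local ring $(A,\fm,k)$ such that $A/I$ has a finite free resolution. Then $c=\grade I$ is finite, and it is the least $i$ with $\Ext^i_A(A/I,A)\neq0$.
\end{lem}
\begin{proof}
The ideal $I$ is finitely generated. Since $\Cech\otimes k=k$, the complex $\Cech$ is not exact, so $c$ is finite. Let $F$ be a finite free resolution of $A/I$. Then $F^*$ is supported on $V(I)$, so it is quasi-isomorphic to $F^*\otimes\Cech=\Hom(F,\Cech)$ as in the previous proof. This complex has no cohomology below degree $c$, and its cohomology in degree $c$ is $\Hom(A/I,H^c(\Cech))$. The latter is nonzero, because $H^c(\Cech)\neq0$ and each of its elements is killed by a power of $I$.
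\end{proof}

The following identity is known; see \cite[\S1.1]{Knaf}.

\begin{lem}\label{wdim_grade}
If $(A,\fm,k)$ is a coherent regular local ring, then $\wdim A=\grade\fm$.
\end{lem}
\begin{proof}
The weak dimension is the supremum of the flat dimensions of the finitely presented modules, that is, of the lengths of their minimal free resolutions. If such a resolution $G$ has length $n\geq1$, then $\fa_n(G)\subseteq\fm$, and so $n\leq\grade\fm$ by Theorem \ref{BE}. Conversely, if $I\subseteq\fm$ is finitely generated, the resolution of $A/I$ has length at least $\grade I$ by Lemma \ref{ext_grade}.
\end{proof}

We shall use the theorem of Hochster \cite{HochsterCBMS} and Andr\'e \cite{Andre} that every Noetherian local ring $(T,\fn)$ has a balanced big Cohen--Macaulay module (see also \cite[\S8.5]{BH}). This is a module $B\neq\fn B$ on which every system of parameters is a regular sequence. An ideal of height $h$ contains $h$ members of a system of parameters, so
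\begin{equation}\label{bigCM}
\grade(\fa,B)\geq\hgt\fa\qquad\text{for every proper ideal }\fa\subset T.
\end{equation}

\begin{defn}
Let $I$ be a finitely generated proper ideal of a local ring $(A,\fm,k)$. A \emph{witness of width $c$} for $I$ is a bounded complex $N$ of flat modules, supported on $V(I)$, such that $N^i=0$ for $i<-c$ and the map $H^0(N)\to H^0(N\otimes k)$ is nonzero.
\end{defn}

The definition is modeled on the maximal Cohen--Macaulay complexes of Roberts \cite{RobertsCM} and of Iyengar, Ma, Schwede and Walker \cite{IMSW}. The use of such objects to bound heights goes back to Hochster \cite{HochsterCBMS}.

\begin{prop}\label{witness}
Let $(A,\fm,k)$ be a local ring, and suppose that $I$ has a witness of width $c$.
\begin{itemize}
\item[(a)] If $B$ is a module with $B\neq\fm B$, then $\grade(I,B)\leq c$.
\item[(b)] If $A\to T$ is a local homomorphism and $T$ is Noetherian, then $\hgt IT\leq c$.
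\item[(c)] If $J$ has a witness of width $c'$, then $I+J$ has a witness of width $c+c'$.
\end{itemize}
\end{prop}
\begin{proof}
Let $N$ be the witness, and let $z\in N^0$ be a cycle with nonzero class in $H^0(N\otimes k)$.

(a) Choose $b\in B-\fm B$. The cycle $z\otimes b$ has nonzero class in
\[ H^0(N\otimes B/\fm B)=H^0(N\otimes k)\otimes_kB/\fm B . \]
Hence $H^0(N\otimes B)\neq0$, and Lemma \ref{amplitude} gives $\grade(I,B)\leq c$.

(b) Apply (a) to a balanced big Cohen--Macaulay $T$-module and use \eqref{bigCM}.

(c) Let $N'$ be a witness for $J$, with cycle $z'$. Then $N\otimes N'$ is a bounded complex of flat modules, supported on $V(I+J)$ and zero in degrees below $-c-c'$. By the K\"unneth formula over $k$, the class of $z\otimes z'$ in $H^0(N\otimes N'\otimes k)$ is nonzero.
\end{proof}

\section{The Canonical Class}\label{canonical}

Throughout this section $(A,\fm,k)$ is an arbitrary local ring.

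\subsection{Construction}
\begin{defn}\label{datum}
A \emph{canonical datum of grade $c$} consists of finite free complexes $F$ and $W$ and a chain map $\alpha\colon W\to F^*$ such that
\begin{itemize}
\item[(i)] $F$ is a resolution of $A/I$ for a proper ideal $I$, with $F_0=A$;
\item[(ii)] $W^i=0$ for $i>c$, $H^i(W)=0$ for $i<c$, and $H^c(W)\neq0$;
\item[(iii)] the mapping cone $Q$ of $\alpha$ has $H^i(Q)=0$ for $i\leq c$.
\end{itemize}
\end{defn}

By (iii), the map $H^i(W)\to\Ext^i_A(A/I,A)$ is bijective for $i\leq c$. Thus $c=\grade I$ by Lemma \ref{ext_grade}, and $W$ is a shifted resolution of $\Ext^c_A(A/I,A)$.

\begin{lem}\label{exists}
Let $I$ be a proper ideal of grade $c$. If $A/I$ and $\omega=\Ext^c_A(A/I,A)$ have finite free resolutions, then $I$ is the ideal of a canonical datum.
\end{lem}
\begin{proof}
Let $F$ be the minimal resolution of $A/I$, and let $W$ be a finite free resolution of $\omega$, shifted to end in degree $c$. By Lemma \ref{ext_grade}, $\omega\neq0$ and the subcomplex $\tau^{\leq c}F^*$ of $F^*$ is quasi-isomorphic to $\omega[-c]$. So there is a quasi-isomorphism $W\to\tau^{\leq c}F^*$. Its composite with the inclusion into $F^*$ satisfies (iii).
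\end{proof}

Fix a canonical datum and put
\[ N=W^*,\qquad\beta=\alpha^*\colon F\to N,\qquad z=\beta(1)\in N^0 . \]
The element $z$ is a cycle, and $N^i=0$ for $i<-c$. For $x\in I$ the complex $W\otimes A_x$ is exact, hence contractible, so $N$ is supported on $V(I)$. Therefore $N$ is a witness of width $c$ as soon as
\begin{equation}\label{goal}
z\notin\fm N^0+dN^{-1}.
\end{equation}
When $A$ is regular and Noetherian, \eqref{goal} is a form of Hochster's canonical element theorem \cite{HochsterCE} for $A/I$. The comparison of a resolution of the canonical module with the dualizing complex is used for that problem by Dutta \cite{Dutta}. We begin with a weaker statement.

\begin{lem}\label{nonzero}
The cycle $z$ is not a boundary.
\end{lem}
\begin{proof}
Since $c=\grade I$, Lemma \ref{amplitude} gives $H^i(N)=0$ for $i<0$. Homotopy classes of maps $F\to N$ therefore correspond bijectively to homomorphisms $A/I\to H^0(N)$, and $\beta$ corresponds to $1\mapsto[z]$. If $[z]=0$, then $\beta$ is null-homotopic, and so is its dual $\alpha$. This is impossible, because $H^c(\alpha)$ is an isomorphism of nonzero modules.
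\end{proof}

\subsection{The Action of Frobenius}
Suppose now that $A$ has prime characteristic $p$. An additive map $\varphi$ of $A$-modules is \emph{$p$-linear} if $\varphi(an)=a^p\varphi(n)$. The map $\theta$ in the next proof is an analogue of a generating morphism in Lyubeznik's theory of $F$-modules \cite{Lyubeznik}.

\begin{lem}\label{action}
There is a $p$-linear chain map $\varphi\colon N\to N$ such that $\varphi(z)-z$ is a boundary.
\end{lem}
\begin{proof}
The surjection $H_0(\Phi F)=A/I^{[p]}\to A/I$ lifts to a chain map $\pi\colon\Phi F\to F$ that is the identity of $A$ in degree zero. On finite free complexes $\Phi$ commutes with duals, so we obtain $\pi^*\colon F^*\to\Phi F^*$.

The cone of $\Phi\alpha$ is $\Phi Q$, which has no cohomology in degrees $\leq c$ by Corollary \ref{frob_exact}. As $W$ is a bounded complex of free modules in degrees $\leq c$, every chain map $W\to\Phi Q$ is null-homotopic. Consequently $\pi^*\alpha$ factors through $\Phi\alpha$ up to homotopy: there is a chain map $\theta\colon W\to\Phi W$ with $\Phi\alpha\circ\theta\simeq\pi^*\circ\alpha$. Dualizing gives
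\[ \theta^*\circ\Phi\beta\simeq\beta\circ\pi\colon\Phi F\longrightarrow N . \]
Define $\varphi(n)=\theta^*(1\otimes n)$. This is a $p$-linear chain map. The two homotopic maps above send the cycle $1\in\Phi F_0$ to $\varphi(z)$ and to $z$, so these differ by a boundary.
\end{proof}

The following lemma takes the place of Krull's intersection theorem. It is an instance of the rigidity of Frobenius fixed points over henselian rings, which is familiar from Artin--Schreier theory (compare \cite{BL}).

\begin{lem}\label{rigid}
Let $N$ be any finite free complex over $A$, with a $p$-linear chain map $\varphi\colon N\to N$. Let $z\in N^0$ satisfy $\varphi(z)-z\in dN^{-1}$. If $z\in\fm N^0+dN^{-1}$, then $z\in dN^{-1}$.
\end{lem}
\begin{proof}
The strict henselization of $A$ is faithfully flat, and $\varphi$ extends to it by $n\otimes a\mapsto\varphi(n)\otimes a^p$. So we may assume that $A$ is henselian and that $k$ is separably closed. Changing $z$ by a boundary preserves the hypotheses, so we may also assume that $z\in\fm N^0$. Write
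\[ \varphi(z)-z=dw,\qquad w\in N^{-1}. \]
The left side lies in $\fm N^0$. Hence the reduction $\bar w$ of $w$ belongs to the finite-dimensional vector space $Z=\ker(N^{-1}\otimes k\to N^0\otimes k)$, which is stable under $\varphi$.

In a basis of $Z$, the map $\varphi-1$ has the form $u\mapsto Mu^{(p)}-u$, where $M$ is a matrix and $u^{(p)}$ is the vector of $p$-th powers of the coordinates. Its Jacobian matrix is minus the identity. It is thus an \'etale endomorphism of a connected vector group, and so it is surjective. Its fibers over $k$-points have $k$-points because $k$ is separably closed. We can therefore choose $\bar u\in Z$ with $\varphi(\bar u)-\bar u=\bar w$. For the same reason, the equation $\varphi(u)-u=w$ on $N^{-1}$ defines an \'etale $A$-scheme. As $A$ is henselian, $\bar u$ lifts to a solution $u\in N^{-1}$.

Put $y=z-du$. Then $y\in\fm N^0$, since $\bar u\in Z$, and
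\[ \varphi(y)-y=dw-d(\varphi(u)-u)=0 . \]
Let $\fc\subseteq\fm$ be the ideal generated by the finitely many coordinates of $y$. The equality $y=\varphi(y)$ gives $\fc\subseteq\fc^{[p]}\subseteq\fm\fc$. By Nakayama's lemma $\fc=0$, and so $z=du$.
\end{proof}

Combining Lemmas \ref{nonzero}, \ref{action} and \ref{rigid}, we obtain:

\begin{thm}\label{charp}
Over a local ring of prime characteristic, \eqref{goal} holds for every canonical datum. In particular, if $I$ is a proper ideal of grade $c$ such that $A/I$ and $\Ext^c_A(A/I,A)$ have finite free resolutions, then $I$ has a witness of width $c$.
\end{thm}

\section{Proof of the Main Theorem}\label{proofA}

\begin{lem}\label{reduction}
Let $(A,\fm)$ be a coherent regular local ring in which every finitely generated proper ideal $I$ has a witness of width $\grade I$.
\begin{itemize}
\item[(a)] For all proper ideals $I$ and $J$, one has $\grade(I+J)\leq\grade I+\grade J$.
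\item[(b)] If $\fp$ and $\fq$ are primes with $\sqrt{\fp+\fq}=\fm$, then $\wdim A\leq\wdim A_\fp+\wdim A_\fq$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Each finitely generated subideal of $I+J$ lies in a sum of finitely generated subideals of $I$ and $J$. So we may assume that $I$ and $J$ are finitely generated. By Proposition \ref{witness}(c), $I+J$ has a witness of width $\grade I+\grade J$. Now apply Proposition \ref{witness}(a) with $B=A$.

(b) By Lemma \ref{wdim_grade} and part (a),
\[ \wdim A=\grade(\fp+\fq)\leq\grade\fp+\grade\fq\leq\grade\fp A_\fp+\grade\fq A_\fq . \]
The right side is $\wdim A_\fp+\wdim A_\fq$, again by Lemma \ref{wdim_grade}.
\end{proof}

\begin{thmA}
Let $A$ be a coherent regular ring of prime characteristic. If $\fp$ and $\fq$ are primes and $\fr$ is a minimal prime of $\fp+\fq$, then
\[ \wdim A_\fr\leq\wdim A_\fp+\wdim A_\fq . \]
\end{thmA}
\begin{proof}
Replace $A$ by $A_\fr$. Let $I$ be a finitely generated proper ideal of grade $c$. Then $A/I$ has a finite free resolution. By coherence, $\Ext^c_A(A/I,A)$ is finitely presented, so it has one too. Theorem \ref{charp} provides a witness of width $c$, and Lemma \ref{reduction}(b) finishes the proof.
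\end{proof}

The proof shows that Lemma \ref{reduction}(a) holds in every coherent regular local ring of prime characteristic. So do parts (a) and (b) of Proposition \ref{witness}, with $c=\grade I$.

\begin{exmp}\label{cone}
Let $R=\mathbb{F}_p[x,y,u,v]/(xy-uv)$, and let $A$ be its perfection. The ring $A$ has finite global dimension \cite[\S11]{BS}, so all of its ideals have finite projective dimension. Put $\fp=\sqrt{(x,u)A}$, $\fq=\sqrt{(y,v)A}$ and $\fr=\sqrt{\fp+\fq}$. The rings $A_\fp$ and $A_\fq$ are perfections of discrete valuation rings, so they have weak dimension one. Since $R$ is Cohen--Macaulay of dimension three, a system of parameters at the origin is a regular sequence on $A_\fr$. Its Koszul complex shows that $\wdim A_\fr\geq3$. Thus Theorem A fails without coherence.
\end{exmp}

\section{Algebras over a Valuation Ring}\label{valuation}

In this section $(A,\fm)$ is a coherent regular local ring that is essentially of finite presentation over a valuation ring $V$. Big Cohen--Macaulay algebras over such rings are constructed by Noetherian approximation in \cite{Lyu}, where they are shown to be flat. We adapt this approach to a quotient $A/I$.

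\subsection{Noetherian Models}
The ring $A$ is a domain \cite[Cor.~4.3]{Bertin}. Replacing $V$ by its image, we may assume that $V\subseteq A$. Write $A=C_\fn$, where $C\subseteq A$ is a finitely generated $V$-algebra. Being torsion-free, $C$ is flat over $V$. It is therefore finitely presented \cite[Tag 053G]{Stacks} and coherent \cite[Cor.~7.3.4]{Glaz}.

Write $V$ as the directed union of its finitely generated subrings $V_\lambda$. We use the standard fact that, in a system obtained by base change from a finitely presented algebra and module, flatness of the module over $V$ implies flatness over $V_\lambda$ for all large $\lambda$ \cite[Tag 02JO]{Stacks}. It gives compatible flat $V_\lambda$-algebras $C_\lambda$ of finite type, for large $\lambda$, with $C=C_\lambda\otimes_{V_\lambda}V$. By flatness $C_\lambda\subseteq C$. Let $(A_\lambda,\fm_\lambda)$ be the localization of $C_\lambda$ at $\fn\cap C_\lambda$. The $A_\lambda$ are catenary Noetherian local domains, the inclusions between them are local, and their union is $A$. They need not be regular.

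Let $G$ be a finite free complex over $A$, with chosen bases. For large $\lambda$ its matrices have entries in $A_\lambda$, and they define a complex $G^{(\lambda)}$ over $A_\lambda$.

\begin{lem}\label{descent}
If $G\colon0\to G_s\to\cdots\to G_0$ is acyclic, then $G^{(\lambda)}$ is acyclic for all large $\lambda$.
\end{lem}
\begin{proof}
Choose $f\in C-\fn$ such that the matrices have entries in $C_f$. The homology of the resulting complex over $C_f$ is finitely presented, by coherence. After changing $f$, we may therefore assume that this complex is acyclic. For large $\lambda$ the matrices are defined over $(C_\lambda)_f$, and it suffices to prove acyclicity over that ring.

For $j\geq1$, let $Z_j$ and $Z_{j,\lambda}$ be the cokernels of $d_{j+1}$ over $C_f$ and over $(C_\lambda)_f$. Then $Z_j=Z_{j,\lambda}\otimes_{V_\lambda}V$. The map $d_j$ embeds $Z_j$ in a free $C_f$-module, so $Z_j$ is torsion-free, and hence flat, over $V$. For large $\lambda$ it follows that $Z_{j,\lambda}$ is flat over $V_\lambda$, and therefore that $Z_{j,\lambda}\to Z_j$ is injective. So $d_j$ is injective on $Z_{j,\lambda}$, which is exactness at the $j$-th term.
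\end{proof}

\subsection{Witnesses from Cohen--Macaulay Modules}
\begin{prop}\label{module}
Let $I\subseteq\fm$ be a finitely generated ideal of grade $c$. There is an $A$-module $B$ of flat dimension at most $c$ such that $IB=0$ and $B\neq\fm B$.
\end{prop}
\begin{proof}
Let $F$ be a finite free resolution of $A/I$ with $F_0=A$. By Theorem \ref{BE}, the ideal $\fa_{c+1}(F)$ has grade greater than $c$. (It is the unit ideal if $F$ has length at most $c$.) So it is not contained in $\sqrt I$, and there is a prime $\fP\supseteq I$ that does not contain it.

Take $\lambda$ so large that $F^{(\lambda)}$ is acyclic. It resolves $A_\lambda/I_\lambda$, where $I_\lambda$ is generated by the entries of $d_1$. Choose a minimal prime $\fp_\lambda$ of $I_\lambda$ contained in $\fP\cap A_\lambda$. The matrix $d_{c+1}$ has rank $r_{c+1}$, and one of its minors of that size is a unit at $\fp_\lambda$. Its cokernel is therefore free at $\fp_\lambda$. Hence $(A_\lambda/I_\lambda)_{\fp_\lambda}$ is a nonzero module of finite length and of projective dimension at most $c$. By the New Intersection Theorem \cite{RobertsNIT}, the dimension of a Noetherian local ring is at most the projective dimension of any such module. Thus $\hgt\fp_\lambda\leq c$. Put $T_\lambda=A_\lambda/\fp_\lambda$. As $A_\lambda$ is a catenary domain,
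\[ \dim T_\lambda\geq\dim A_\lambda-c . \]
Let $B_\lambda$ be a balanced big Cohen--Macaulay $T_\lambda$-module.

We claim that every acyclic finite free complex $E\colon 0\to E_s\to\cdots\to E_0$ over $A_\lambda$ satisfies
\begin{equation}\label{vanish}
H_j(E\otimes B_\lambda)=0\qquad\text{for }j>c.
\end{equation}
Let $j>c$, and suppose that $\fa=\fa_j(E)$ is a proper ideal. By Theorem \ref{BE} we have $\hgt\fa\geq j$, so $\dim A_\lambda/\fa\leq\dim A_\lambda-j$. Since $T_\lambda$ is also a catenary domain,
\[ \hgt\fa T_\lambda=\dim T_\lambda-\dim T_\lambda/\fa T_\lambda\geq j-c . \]
By \eqref{bigCM}, $\grade(\fa,B_\lambda)\geq j-c$. This also holds when $\fa$ is the unit ideal. Theorem \ref{BE}, applied to the complex $0\to E_s\to\cdots\to E_c$, now gives \eqref{vanish}.

Define
\[ B=\varinjlim_\mu\prod_{\lambda\geq\mu}B_\lambda , \]
where the transition maps are the projections. The $\mu$-th term is an $A_\mu$-module, so $B$ is an $A$-module, and $IB=0$. Choose $b_\lambda\in B_\lambda-\fm_\lambda B_\lambda$. If the class of $(b_\lambda)$ lay in $\fm B$, then $b_\lambda$ would lie in $\fm_\lambda B_\lambda$ for all large $\lambda$. Hence $B\neq\fm B$.

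Finally, let $M$ be a finitely presented $A$-module, with finite free resolution $G$. Products and filtered colimits are exact, so
\[ \Tor^A_j(M,B)=\varinjlim_\mu\prod_{\lambda\geq\mu}H_j(G^{(\lambda)}\otimes B_\lambda). \]
This vanishes for $j>c$ by Lemma \ref{descent} and \eqref{vanish}. So $B$ has flat dimension at most $c$.
\end{proof}

\begin{thmB}
Let $A$ be essentially of finite presentation over a valuation ring. If $\fp$ and $\fq$ are primes, $\fr$ is a minimal prime of $\fp+\fq$, and $A_\fr$ is coherent regular, then $\wdim A_\fr\leq\wdim A_\fp+\wdim A_\fq$.
\end{thmB}
\begin{proof}
Replace $A$ by $A_\fr$. Given a finitely generated proper ideal $I$ of grade $c$, take $B$ as in Proposition \ref{module}, and let $N$ be a flat resolution of $B$ of length at most $c$. Then $N$ is supported on $V(I)$, and $H^0(N)\to H^0(N\otimes k)$ is the nonzero map $B\to B/\fm B$. So $N$ is a witness of width $c$, and Lemma \ref{reduction}(b) applies.
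\end{proof}

\section{Applications to Noetherian Rings}\label{noetherian}

\subsection{Coherent Perfections}
The next lemma is close to results in \cite{Asgharzadeh,Shimomoto}. We include a proof that needs no excellence hypothesis.

\begin{lem}\label{perfection}
Let $R$ be a Noetherian local ring of prime characteristic and dimension $d$. If its perfection $(A,\fm,k)$ is coherent, then $A$ is regular and $\wdim A=d$.
\end{lem}
\begin{proof}
In a perfect ring, the ideal $(x^{1/p^\infty})$ is flat for every element $x$, and the quotient is again perfect (see the proof of \cite[Lemma 3.16]{BS}). Let $x_1,\ldots,x_d$ be a system of parameters of $R$. Then $k=A/(x_1^{1/p^\infty},\ldots,x_d^{1/p^\infty})$ has flat dimension at most $d$. By coherence, each finitely presented $A$-module has a minimal resolution by finitely generated free modules, and this resolution has length at most $d$. So $A$ is regular and $\wdim A\leq d$.

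Let $T$ be a $d$-dimensional domain that is a quotient of the completion of $R$, and let $B$ be its absolute integral closure. Since $B$ is perfect, it is an $A$-algebra, and $B\neq\fm B$. By Hochster and Huneke \cite{HH}, every system of parameters of $T$ is a regular sequence on $B$. Put $I=(x_1,\ldots,x_d)A$. Theorem \ref{charp}, Proposition \ref{witness}(a) and Lemma \ref{wdim_grade} give
\[ d\leq\grade(I,B)\leq\grade I\leq\wdim A. \qedhere \]
\end{proof}

\begin{corC}
Let $R$ be a Noetherian ring of prime characteristic whose perfection is coherent. Then Serre's inequality \eqref{serre} holds in $R$.
\end{corC}
\begin{proof}
Let $A$ be the perfection. It has the same spectrum as $R$, and its local rings are coherent and are the perfections of those of $R$. By Lemma \ref{perfection} they are regular, and their weak dimensions are the heights of the corresponding primes. Apply Theorem A to $A_\fr$.
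\end{proof}

\subsection{Ideals of Finite Projective Dimension}
To pass to characteristic zero we use a theorem of Aschenbrenner and Schoutens \cite{AS}: every Noetherian local ring containing $\mathbb{Q}$ admits a faithfully flat homomorphism to an ultraproduct of local rings of prime characteristic.

\begin{prop}\label{equichar}
Over a Noetherian local ring $(R,\fm)$ containing a field, \eqref{goal} holds for every canonical datum.
\end{prop}
\begin{proof}
By Theorem \ref{charp} we may assume that $R$ contains $\mathbb{Q}$. Choose a faithfully flat map $R\to R_\infty$, where $R_\infty$ is the ultraproduct of local rings $(R_w,\fm_w)$ of prime characteristic. The ring $R_\infty$ is local, its maximal ideal is the ultraproduct of the $\fm_w$, and the map is local. By faithful flatness, the given datum remains a canonical datum over $R_\infty$.

The datum consists of finitely many matrices. Represent their entries by families of elements of the $R_w$. For almost all $w$ these define finite free complexes and a chain map over $R_w$. Cohomology of finite free complexes commutes with ultraproducts, so the conditions of Definition \ref{datum} hold for almost all $w$. Let $z_w\in N_w^0$ be the corresponding cycles. An expression of $z$ as an element of $\fm N^0+dN^{-1}$ would give $z_w\in\fm_wN_w^0+dN_w^{-1}$ for almost all $w$, contrary to Theorem \ref{charp}.
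\end{proof}

\begin{thmD}
Let $R$ be a Noetherian local ring containing a field, and let $I$ be a proper ideal of grade $c$. Suppose that $R/I$ and $\Ext^c_R(R/I,R)$ have finite projective dimension. If $L\neq0$ is a finitely generated module with $\ell(L/IL)<\infty$, then
\[ \dim L\leq c\qquad\text{and}\qquad\dim R/I+\dim L\leq\dim R . \]
Moreover, $c=\dim R-\dim R/I$.
\end{thmD}
\begin{proof}
By Lemma \ref{exists} and Proposition \ref{equichar}, $I$ has a witness of width $c$. Put $T=R/\operatorname{Ann}L$. The ideal $IT$ is primary to the maximal ideal of $T$, so Proposition \ref{witness}(b) gives
\[ \dim L=\hgt IT\leq c . \]
The second inequality follows, because $c\leq\hgt I\leq\dim R-\dim R/I$.

For the last assertion, lift a system of parameters of $R/I$ to elements $y_1,\ldots,y_s$ of $R$, and take $L=R/(y_1,\ldots,y_s)$. Then $\dim R-\dim R/I\leq\dim L\leq c$.
\end{proof}

\begin{cor}\label{cases}
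Let $R$ be a Noetherian local ring containing a field, and let $I$ be a proper ideal of grade $c$ and finite projective dimension. The conclusions of Theorem D hold in each of the following cases.
\begin{itemize}
\item[(a)] $R$ is Gorenstein and $R/I$ is quasi-Gorenstein, for instance a unique factorization domain.
\item[(b)] For some regular sequence $\mathbf{x}=x_1,\ldots,x_c$ in $I$, the ideal $(\mathbf{x}):I$ has finite projective dimension.
\end{itemize}
\end{cor}
\begin{proof}
Put $\omega=\Ext^c_R(R/I,R)$. In case (a), $\omega$ is the canonical module of $R/I$, and quasi-Gorenstein means that $\omega\cong R/I$. This holds when $R/I$ is factorial, since $\omega$ is then a reflexive module of rank one. In case (b), $\omega\cong((\mathbf{x}):I)/(\mathbf{x})$. In both cases $\omega$ has finite projective dimension.
\end{proof}

\end{document}
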